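\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ol}{\overline}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
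\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Algebraic and bounded isomorphisms of tensor algebras with C*-coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study isomorphisms of tensor algebras that are not assumed to be isometric.
We prove that finitely generated C*-correspondences over unital C*-algebras are unitarily equivalent as soon as their tensor algebras are isomorphic as complex algebras.
In particular, the semicrossed products of two arbitrary unital C*-dynamical systems are isomorphic as algebras if and only if the systems are outer conjugate.
There are corresponding statements for multivariable systems and for Morita equivalence.
We also prove that subproduct systems with arbitrary fibers over simple unital C*-algebras are similar if and only if their tensor algebras are boundedly isomorphic; for scalar coefficients this is a theorem of Hartz and Shalit.
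In both cases the main point is that an isomorphism, although it need not preserve the coefficient algebras, induces an isomorphism between them.
\end{abstract}

\maketitle

\section{Introduction and background}

\subsection{Subproduct systems and their tensor algebras}

Subproduct systems arose in the dilation theory of completely positive semigroups \cite{SS09}.
Their tensor algebras include Muhly and Solel's tensor algebras of C*-correspondences \cite{MS98}, and hence the noncommutative disc algebras, the tensor algebras of graphs, and semicrossed products.

Throughout, $A$ and $B$ are unital C*-algebras, and homomorphisms are complex linear but need not preserve adjoints.
A \emph{correspondence} over $A$ is a right Hilbert $A$-module $E$ with a unital $*$-homomorphism from $A$ into the algebra $\cL(E)$ of adjointable operators.
It is \emph{finitely generated} if it is algebraically finitely generated as a right module.
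In that case it has a \emph{frame}, that is, vectors $\xi_1,\dots,\xi_d$ with $\xi=\sum_i\xi_i\langle\xi_i,\xi\rangle$ for all $\xi\in E$, and every module map from $E$ into a Hilbert $A$-module is adjointable.

\begin{definition}
A \emph{subproduct system} over $A$ is a sequence $X=(X_n)_{n\ge0}$, where $X_0=A$, $X_1=E$ is a correspondence over $A$, each $X_n$ is an orthogonally complemented sub-bimodule of $E^{\otimes n}$, and $X_{m+n}\subseteq X_m\otimes X_n$.
Let $p_n$ be the projection of $E^{\otimes n}$ onto $X_n$.
Each $x\in X_m$ acts on the Fock module $\cF_X=\bigoplus_n X_n$ by
\[
S(x)y=p_{m+n}(x\otimes y),\qquad y\in X_n .
\]
The \emph{tensor algebra} $\cA_X$ is the closed linear span of these operators in $\cL(\cF_X)$.
\end{definition}

Since $\|S(x)\|=\|x\|$, we regard $X_n$ as a subspace of $\cA_X$.
The following standard facts come from the gauge action of the circle and the Fej\'er and Poisson kernels; compare \cite[Section 6]{DM14}.

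\begin{proposition}
There are contractive projections $\Phi_n\colon\cA_X\to X_n$ such that every $x\in\cA_X$ is the Ces\`aro sum of $\sum_n\Phi_n(x)$.
For $t\in\ol\bD$ there is a contractive endomorphism $\gamma_t$ of $\cA_X$ with $\gamma_t(x)=t^nx$ for $x\in X_n$.
For each $x\in\cA_X$ the function $t\mapsto\gamma_t(x)$ is continuous on $\ol\bD$ and holomorphic on $\bD$.
\end{proposition}

The homomorphism $\Phi_0=\gamma_0$ is called the \emph{vacuum}.
We put $\cA_X^{\ge n}=\bigcap_{k<n}\ker\Phi_k$.
For $n\ge1$ this is the closed span of the products of $n$ elements of $\cA_X^{\ge1}$.

\begin{example}
If $X_n=E^{\otimes n}$ for all $n$, then $\cA_X$ is the tensor algebra $\cT^+(E)$ of the correspondence $E$.
\end{example}

\begin{example}\label{ex:dyn}
Let $\alpha=(\alpha_1,\dots,\alpha_n)$ be unital $*$-endomorphisms of $A$.
Give $E=A^n$ the left action $a\mapsto\diag(\alpha_i(a))$.
Then $\cT^+(E)$ is the tensor algebra $\cT^+(A,\alpha)$ of the multivariable dynamical system $(A,\alpha)$.
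For $n=1$ it is the semicrossed product $A\times_\alpha\mathbb Z_+$.
\end{example}

\subsection{The aim of this paper}

Hartz and Shalit \cite{HS} classified the algebras $\cA_X$ for $A=\bC$, both up to isometric and up to bounded isomorphism.
They point out that the problem for general coefficients contains the old isomorphism problem for semicrossed products, of which the \emph{isometric} version was settled only recently.
We treat the non-isometric problem with C*-coefficients.

The two versions differ from the first step.
An isometric isomorphism preserves the diagonal $A=\cA_X\cap\cA_X^*$ and restricts to a $*$-isomorphism there.
An algebra isomorphism need do neither, as conjugation by an invertible element already shows.
It is not even clear at the outset that isomorphic tensor algebras have isomorphic coefficient algebras.

\subsection{The isomorphism problem for tensor algebras}

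\begin{definition}
Correspondences $E$ over $A$ and $F$ over $B$ are \emph{unitarily equivalent} if there are a $*$-isomorphism $\pi\colon A\to B$ and a linear bijection $U\colon E\to F$ with
\[
U(a\xi a')=\pi(a)U(\xi)\pi(a'),\qquad \langle U\xi,U\eta\rangle=\pi(\langle\xi,\eta\rangle).
\]
Subproduct systems $X$ over $A$ and $Y$ over $B$ are \emph{similar} if there are bounded linear bijections $V_n\colon X_n\to Y_n$ such that $V_0$ is a $*$-isomorphism, $\sup_n\|V_n^{\pm1}\|<\infty$, and $V_{m+n}(xy)=V_m(x)V_n(y)$ for all $m,n\ge0$, $x\in X_m$ and $y\in X_n$.
Here the products are taken in the tensor algebras.
\end{definition}

\begin{problem}
If two tensor algebras are isomorphic as algebras, or as Banach algebras, must the underlying correspondences or subproduct systems be equivalent?
\end{problem}

The question goes back to Arveson \cite{Arv67} for dynamical systems and to Muhly and Solel \cite{MS00} for correspondences.
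For commutative coefficients a good deal is known.
Davidson and Katsoulis proved that a semicrossed product of a commutative C*-algebra, viewed just as an algebra, determines the system up to conjugacy \cite{DK08a}.
In several variables they showed that algebraic isomorphism implies piecewise conjugacy \cite{DK11}.
Graphs were treated in \cite{KK04}, stochastic matrices in \cite{DM14}, and weighted partial systems in \cite{Dor18}.
For scalar coefficients see \cite{DRS11,KS19,HS}, and \cite{SSSS} for recent results on general operator balls.

For noncommutative coefficients, the general results known to us concern isometric isomorphisms, or isomorphisms that are assumed to respect the coefficients.
After \cite{DK08b,DKak14}, Katsoulis and Ramsey \cite{KR22} showed that the algebras in Example \ref{ex:dyn} are completely isometrically isomorphic exactly when the correspondences are unitarily equivalent.

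\subsection{The main results}

Our first theorem shows that for finitely generated correspondences the norm plays no role.

\begin{theorem}\label{thm:A}
Let $E$ and $F$ be correspondences over unital C*-algebras, with $E$ finitely generated.
The following are equivalent:
\begin{enumerate}
\item $\cT^+(E)$ and $\cT^+(F)$ are isomorphic as complex algebras.
\item $\cT^+(E)$ and $\cT^+(F)$ are completely isometrically isomorphic.
\item $E$ and $F$ are unitarily equivalent.
\end{enumerate}
\end{theorem}

Writing out condition (3) for Example \ref{ex:dyn} solves the algebraic isomorphism problem for unital C*-dynamical systems.

\begin{corollary}
Let $(A,\alpha_1,\dots,\alpha_n)$ and $(B,\beta_1,\dots,\beta_m)$ be unital C*-dynamical systems.
Then $\cT^+(A,\alpha)$ and $\cT^+(B,\beta)$ are isomorphic as algebras if and only if there are a $*$-isomorphism $\pi\colon A\to B$ and a unitary $u\in M_{m,n}(B)$ such that
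\[
u\,\diag\big(\pi\alpha_i(a)\big)\,u^*=\diag\big(\beta_j\pi(a)\big),\qquad a\in A .
\]
In particular, two semicrossed products are isomorphic as algebras if and only if the endomorphisms are outer conjugate.
\end{corollary}

A version for Morita equivalence is given in Corollary \ref{cor:morita}.
Our second theorem allows arbitrary relations and arbitrary fibers.

\begin{theorem}\label{thm:B}
Let $X$ and $Y$ be subproduct systems over unital C*-algebras $A$ and $B$, with $A$ simple.
The following are equivalent:
\begin{enumerate}
\item There is a bounded isomorphism $\cA_X\to\cA_Y$.
\item There is a completely bounded isomorphism $\cA_X\to\cA_Y$ with completely bounded inverse.
\item $X$ and $Y$ are similar.
\end{enumerate}
If $X_1$ is finitely generated, these conditions hold whenever $\cA_X$ and $\cA_Y$ are isomorphic as algebras.
\end{theorem}

The equivalence of (1)--(3) for $A=B=\bC$ is the first half of \cite[Theorem 1.8]{HS}.

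Section \ref{sec:cstar} collects facts on homomorphisms of C*-algebras and shows that a bimodule isomorphism between finitely generated correspondences can be replaced by a unitary equivalence.
Section \ref{sec:hom} is the core of the paper.
There we prove automatic continuity, and we show that for an isomorphism $\varphi$ the map $\Phi_0\varphi$ decays exponentially on the spaces $X_n$.
This lets us deform $\Phi_0\varphi$ continuously in norm, which forces $\Phi_0\varphi|_A$ to be an isomorphism onto $B$.
The classification is completed in Section \ref{sec:class}, where we also discuss the hypotheses and the cases that remain open.

\section{Homomorphisms of C*-algebras}\label{sec:cstar}

\subsection{Norm estimates}

The \emph{row norm} and \emph{column norm} of a finite family $(a_i)$ in a C*-algebra are $\|\sum a_ia_i^*\|^{1/2}$ and $\|\sum a_i^*a_i\|^{1/2}$.

\begin{lemma}\label{lem:basic}
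Let $D$ be a C*-algebra and let $\theta\colon A\to D$ be a bounded homomorphism.
\begin{enumerate}
\item[(a)] If $\theta$ is injective, then $\|a\|\le\|\theta\|\,\|\theta(a)\|$ for all $a\in A$.
\item[(b)] The map $\theta$ increases row norms and column norms by a factor of at most $\|\theta\|^2$.
\item[(c)] If $(\theta_t)_{0\le t\le1}$ is a norm continuous path of bounded homomorphisms $A\to D$ and one of them is bijective, then all of them are.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Kaplansky's theorem \cite{Kap49}, every algebra norm on a commutative C*-algebra dominates the C*-norm.
Hence $\|a\|^2\le\|\theta(a^*a)\|\le\|\theta\|\,\|a\|\,\|\theta(a)\|$.

(b) For columns this is an inequality of Haagerup \cite{Haa83}; see also \cite[Chapter 7]{Pis01}.
For rows, apply it to $a\mapsto\theta(a^*)^*$.

(c) The set of $t$ for which $\theta_t$ is bijective is open.
By (a) the inverses are uniformly bounded on this set, so it is also closed.
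\end{proof}

\begin{lemma}\label{lem:simple}
Let $A$ be simple and let $c\in A$ satisfy $\|c\|>\varepsilon>0$.
Then $1=\sum_l u_lcv_l$ for a finite family $(u_l)$ of row norm at most $1$ and a finite family $(v_l)$ of column norm at most $1/\varepsilon$.
\end{lemma}

\begin{proof}
The element $f=(c^*c-\varepsilon^2)_+$ is nonzero, so $1=\sum_ly_l^*f^2y_l$ for finitely many $y_l\in A$.
Put $z_l=fy_l$ and $g=\max(c^*c,\varepsilon^2)^{-1/2}$.
Then $gc^*cgz_l=z_l$.
Take $u_l=z_l^*gc^*$ and $v_l=gz_l$.
\end{proof}

\subsection{Polar decomposition}

An algebra isomorphism $\psi\colon A\to B$ is automatically bounded.
Define another isomorphism $\psi^\dagger\colon B\to A$ by $\psi^\dagger(b)=\psi^{-1}(b^*)^*$.
Part (a) of the next result is due to Gardner \cite{Gar65} and Okayasu \cite{Oka74}.
We recall the proof because we need the naturality in part (b).

\begin{proposition}\label{prop:polar}
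\begin{enumerate}
\item[(a)] The spectrum of $\psi^\dagger\psi$ lies in $(0,\infty)$, the operator $\delta=\frac12\log(\psi^\dagger\psi)$ is a derivation of $A$, and $\psi_u:=\psi e^{-\delta}$ is a $*$-isomorphism.
\item[(b)] Let $\Psi\colon A'\to B'$ be another isomorphism of unital C*-algebras.
If $\lambda\colon A\to A'$ and $\mu\colon B\to B'$ are $*$-homomorphisms with $\Psi\lambda=\mu\psi$, then $\Psi_u\lambda=\mu\psi_u$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) A bounded cyclic representation $\rho$ of a C*-algebra is similar to a $*$-representation, by a similarity with condition number at most $\|\rho\|^3$ \cite{Haa83}.
Apply this to the compositions of $\psi$ with the GNS representations of $B$, and take the direct sum.
We may then assume that $A,B\subseteq B(H)$ and $\psi=\Ad T$ for an invertible operator $T$.
With $h=|T|$ we have $\psi^\dagger\psi=\Ad(h^2)|_A$.

On $B(H)$ the operator $\Ad(h^2)=\exp(2\ad\log h)$ has its spectrum in a compact interval of $(0,\infty)$, since $\ad\log h$ has real spectrum.
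The complement of this interval is connected.
So the resolvents at points of the complement leave $A$ invariant, and the holomorphic functional calculus restricts to $A$.
Thus $\delta=(\ad\log h)|_A$, and $\psi_u=\Ad(Th^{-1})$ is implemented by a unitary.

(b) The hypothesis gives $\Psi^{-1}\mu=\lambda\psi^{-1}$.
As $\lambda$ and $\mu$ preserve adjoints, $\Psi^\dagger\mu=\lambda\psi^\dagger$.
Hence $\lambda$ intertwines $\psi^\dagger\psi$ with $\Psi^\dagger\Psi$, and therefore also their inverse square roots.
\end{proof}

\begin{proposition}\label{prop:unitary}
Let $E$ and $F$ be correspondences over $A$ and $B$, with $E$ finitely generated.
Suppose that there are an algebra isomorphism $\psi\colon A\to B$ and a linear bijection $V\colon E\to F$ with $V(a\xi a')=\psi(a)V(\xi)\psi(a')$.
Then $E$ and $F$ are unitarily equivalent.
\end{proposition}

\begin{proof}
The module $F$ is also finitely generated.
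So the linking C*-algebras $L_E=\cL(E\oplus A)$ and $L_F=\cL(F\oplus B)$ consist of \emph{all} module endomorphisms, and conjugation by $V\oplus\psi$ is an algebra isomorphism $\Psi\colon L_E\to L_F$.
Define a $*$-homomorphism
\[
\lambda_E\colon A\oplus A\to L_E,\qquad \lambda_E(a,a')(\xi,c)=(a\xi,a'c),
\]
and define $\lambda_F$ in the same way.
Then $\Psi\lambda_E=\lambda_F(\psi\oplus\psi)$, so Proposition \ref{prop:polar} gives
\begin{equation}\label{eq:link}
\Psi_u\lambda_E=\lambda_F(\psi_u\oplus\psi_u).
\end{equation}
The corner $\lambda_E(1,0)L_E\lambda_E(0,1)$ consists of the operators $T_\xi(\eta,c)=(\xi c,0)$ with $\xi\in E$.
They satisfy
\[
T_{a\xi a'}=\lambda_E(a,0)\,T_\xi\,\lambda_E(0,a'),\qquad T_\xi^*T_\eta=\lambda_E(0,\langle\xi,\eta\rangle).
\]
By \eqref{eq:link}, the $*$-isomorphism $\Psi_u$ maps this corner onto the corresponding corner of $L_F$.
Define $U$ by $\Psi_u(T_\xi)=T_{U\xi}$.
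The displayed identities show that $(\psi_u,U)$ is a unitary equivalence.
\end{proof}

\section{Homomorphisms of tensor algebras}\label{sec:hom}

In this section $X$ and $Y$ are subproduct systems over $A$ and $B$, and $E=X_1$.

\subsection{Universality and factorization}

The orthogonal complement of $\cF_X$ in the full Fock module is invariant for $\cT^+(E)$.
Compression is therefore a completely contractive homomorphism $q\colon\cT^+(E)\to\cA_X$.
It equals $p_n$ on $E^{\otimes n}$ and commutes with the maps $\Phi_n$.

\begin{lemma}\label{lem:quot}
\begin{enumerate}
\item[(a)] The map $q$ takes the open unit ball onto the open unit ball.
\item[(b)] If $x\in\cT^+(E)^{\ge1}$ and $\xi\in E$, then $\xi^*x\in\cT^+(E)$.
\item[(c)] If $\xi_1,\dots,\xi_d$ is a frame for $E$, then $\cA_X^{\ge1}=\sum_i\xi_i\cA_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We argue as in \cite[Theorem 3.2]{HS}.
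Represent the operator algebra $\cT^+(E)/\ker q$ completely isometrically on a Hilbert space.
Since $\ker q$ contains every $E^{\otimes n}\ominus X_n$, the resulting maps on the spaces $X_n$ form a completely contractive covariant representation of $X$.
Every such representation integrates to a completely contractive representation of $\cA_X$ \cite[Corollary 2.16]{Vis11}.
This gives a contractive inverse of the map $\cT^+(E)/\ker q\to\cA_X$.

(b) For $x=\eta\otimes y$ with $\eta\in E$ we have $\xi^*x=\langle\xi,\eta\rangle y$, and such elements span a dense subspace of $\cT^+(E)^{\ge1}$.

(c) In $\cT^+(E)$ we have $x=\sum_i\xi_i(\xi_i^*x)$ whenever $\Phi_0(x)=0$.
Now use (a) and (b).
\end{proof}

A \emph{contractive row} in $E$ is a finite family $(\xi_i)$ with $\sum_i\xi_i\xi_i^*\le1$ on the full Fock module.
Frames are contractive rows.
Given contractive rows $\xi^1,\dots,\xi^m$ and a word $u=(i_1,\dots,i_k)$ of length $k\le m$, we write $\xi_u=\xi^1_{i_1}\cdots\xi^k_{i_k}$, with $\xi_\emptyset=1$.

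\begin{lemma}\label{lem:factor}
Every vector in the unit ball of $E^{\otimes m}$ is a limit of vectors
\begin{equation}\label{eq:factor}
\sum_{|w|=m}\xi_wc_w ,
\end{equation}
where $\xi^1,\dots,\xi^m$ are contractive rows and $(c_w)$ is a family in $A$ of column norm at most $1$.
If $E$ is finitely generated, all the rows may be taken equal to a given frame.
\end{lemma}

\begin{proof}
The algebra $\cK(E)$ of compact operators has a contractive approximate unit of the form $\sum_i\xi_i\xi_i^*$.
So a given $y$ in the unit ball is approximated by $\sum_i\xi^1_i\otimes(\xi_i^1)^*y$ for a suitable contractive row $\xi^1$.
Choose $\xi^2$ to work for the finitely many vectors $(\xi^1_i)^*y$, and continue.
In the end $c_w=\xi_w^*y$, and $\sum c_w^*c_w\le1$ because $\sum\xi_w\xi_w^*\le1$.
For a frame every step is exact.
\end{proof}

\subsection{Automatic continuity}

\begin{theorem}\label{thm:cont}
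If $X_1$ or $Y_1$ is finitely generated, then every algebra isomorphism $\varphi\colon\cA_X\to\cA_Y$ is bounded, and so is its inverse.
\end{theorem}

\begin{proof}
By the open mapping theorem and symmetry, it suffices to show that $\varphi$ is bounded when $Y_1$ has a frame $\eta_1,\dots,\eta_d$.
A homomorphism from a Banach algebra onto a semisimple Banach algebra is continuous \cite{Joh67}.
Hence $\Phi_0\varphi$ and $\Phi_0\varphi^{-1}$ are bounded.

We first show that $s=\varphi^{-1}|_B$ is bounded, using a device from \cite{DV01}.
Put $s_n=\Phi_ns$, and assume that $s_0,\dots,s_{n-1}$ are bounded, where $n\ge1$.
The bounded linear maps $T\colon B\to X_n$ form a Banach $B$-bimodule under
\[
(b\cdot T)(c)=s_0(b)T(c),\qquad (T\cdot b)(c)=T(bc).
\]
The formula
\[
D(b)(c)=s_n(bc)-s_0(b)s_n(c)=\sum_{k=1}^ns_k(b)s_{n-k}(c)
\]
defines a map of $B$ into this bimodule: the second expression shows that $D(b)$ is bounded.
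The first expression shows that $D$ is a derivation.
Derivations from C*-algebras into Banach bimodules are continuous \cite{Rin72}, and $s_n(b)=D(b)(1)$.
Thus every $s_n$ is bounded, and so is $s$ by the closed graph theorem.

By Lemma \ref{lem:quot}(c), the bounded linear map
\[
B\oplus\cA_X^{\,d}\to\cA_X,\qquad (b,x_1,\dots,x_d)\mapsto s(b)+\sum_i\varphi^{-1}(\eta_i)x_i ,
\]
is onto.
Hence there is a constant $K$ such that every $x\in\cA_X$ has this form with $\|x_i\|\le K\|x\|$.
For $n\ge1$ we then have $\Phi_n\varphi(x)=\sum_i\eta_i\,\Phi_{n-1}\varphi(x_i)$.
By induction each $\Phi_n\varphi$ is bounded, and the closed graph theorem finishes the proof.
\end{proof}

\subsection{The image of the vacuum}

When $A=\bC$, the character $\Phi_0\varphi$ is a point of the closed unit ball of a Hilbert space, and the maximum principle places it in the open ball \cite[Section 4]{HS}.
In our setting we do not yet know that $\Phi_0\varphi$ maps $A$ onto $B$, so we cannot regard it as a point of such a ball.
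We prove an exponential estimate instead.

For fibers that are not finitely generated, this requires turning pointwise convergence into uniform convergence.

\begin{lemma}\label{lem:uniform}
Suppose that $A$ is simple and $X_m\ne0$ for all $m$.
Let $\theta_j$ be automorphisms of $\cA_X$ with $\|\theta_j^{\pm1}\|\le C$ and $\theta_j(x)\to x$ for all $x\in\cA_X$.
Then
\[
\big\|\Phi_0\theta_j|_{\cA_X^{\ge1}}\big\|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Suppose not.
After passing to a subsequence, there are $\varepsilon>0$ and contractions $x_j\in\cA_X^{\ge1}$ with $\|\Phi_0\theta_j(x_j)\|>\varepsilon$.
Apply Lemma \ref{lem:simple} to $c=\Phi_0\theta_j(x_j)$, and form
\[
\sum_l\theta_j^{-1}(u_l)\,x_j\,\theta_j^{-1}(v_l)\in\cA_X^{\ge1}.
\]
This element is mapped to $1$ by $\Phi_0\theta_j$, and its norm is at most $C^4/\varepsilon$ by Lemma \ref{lem:basic}(b).
Put $\rho_j=\Phi_0\theta_jq$ and $M=2C^4/\varepsilon$.
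Lifting by Lemma \ref{lem:quot}(a), we obtain
\[
\eta_j\in\cT^+(E)^{\ge1},\qquad\|\eta_j\|\le M,\qquad\rho_j(\eta_j)=1 .
\]

The idea is to insert $\eta_j$ at each of $m$ positions in a fixed tensor of degree $m$.
Orthogonality will keep the norm of the sum of order $\sqrt m$, whereas after applying $\theta_j$ the $m$ terms will add up in degree $m$.

Fix $m\ge1$.
Since $X_m\neq0$, Lemma \ref{lem:factor} provides a vector $y\in E^{\otimes m}$ of the form \eqref{eq:factor} with $\|q(y)\|\ge\frac12$.
For $0\le k<m$ and a word $u$ of length $k$, put
\[
y_u=\sum_{i_{k+1},\dots,i_m}\xi^{k+1}_{i_{k+1}}\cdots\xi^m_{i_m}\,c_{ui_{k+1}\dots i_m}\in E^{\otimes(m-k)} .
\]
Then $y=\sum_{|u|=k}\xi_uy_u$ and $\sum_{|u|=k}y_u^*y_u\le1$.
Let $e_k=\sum_i\xi_i^{k+1}(\xi_i^{k+1})^*$, so that $0\le e_k\le1$, and define
\[
\eta_{j,k}=(1-e_k)\eta_j=\eta_j-\sum_i\xi^{k+1}_i\big((\xi_i^{k+1})^*\eta_j\big).
\]
By Lemma \ref{lem:quot}(b), $\eta_{j,k}\in\cT^+(E)$.
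For each $\xi\in E$ we have $\rho_j(\xi)\to\Phi_0(\xi)=0$.
It follows that
\begin{equation}\label{eq:one}
\rho_j(\eta_{j,k})\longrightarrow1\qquad(j\to\infty).
\end{equation}

Now let
\[
z_j=\sum_{k=0}^{m-1}\sum_{|u|=k}\xi_u\,\eta_{j,k}\,y_u\in\cT^+(E).
\]
We have $\eta_{j,k}\eta_{j,k}^*\le M^2(1-e_k)$.
Hence, with $P_k=\sum_{|u|=k}\xi_u\xi_u^*$,
\[
\sum_{k,u}(\xi_u\eta_{j,k})(\xi_u\eta_{j,k})^*\le M^2\sum_{k=0}^{m-1}(P_k-P_{k+1})\le M^2 .
\]
As $\sum_{k,u}y_u^*y_u\le m$, this gives $\|z_j\|\le M\sqrt m$.

On the other hand, the finitely many elements $q(\xi_u)$ and $q(y_u)$ do not depend on $j$, and the $\eta_{j,k}$ are bounded.
Therefore
\[
\Big\|\theta_jq(z_j)-\sum_{k,u}q(\xi_u)\,\theta_jq(\eta_{j,k})\,q(y_u)\Big\|\longrightarrow0 .
\]
Since $q(\xi_u)\in X_k$ and $q(y_u)\in X_{m-k}$, applying $\Phi_m$ to the last sum gives $\sum_{k,u}q(\xi_u)\rho_j(\eta_{j,k})q(y_u)$.
By \eqref{eq:one} this tends to $m\,q(y)$.
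Consequently $m/2\le CM\sqrt m$, which is false for large $m$.
\end{proof}

For a bounded isomorphism $\varphi\colon\cA_X\to\cA_Y$ we write
\[
\psi=\Phi_0\varphi|_A\colon A\to B,\qquad \psi'=\Phi_0\varphi^{-1}|_B\colon B\to A .
\]

\begin{lemma}\label{lem:inj}
The homomorphisms $\psi$ and $\psi'$ are injective, and hence bounded below.
\end{lemma}

\begin{proof}
The kernel of $\psi$ is a closed ideal of a C*-algebra.
So each $a\in\ker\psi$ is, for every $n$, a product of $n$ elements of $\ker\psi$.
Then $\varphi(a)\in\cA_Y^{\ge n}$ for all $n$, and $a=0$.
The same argument applies to $\psi'$.
The lower bounds come from Lemma \ref{lem:basic}(a).
\end{proof}

\begin{proposition}\label{prop:decay}
Suppose that $X_1$ is finitely generated or that $A$ is simple, and let $\varphi\colon\cA_X\to\cA_Y$ be a bounded isomorphism.
Then there are $K>0$ and $0<r<1$ such that
\[
\|\Phi_0\varphi(x)\|\le Kr^n\|x\|,\qquad x\in X_n,\ n\ge0 .
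\]
\end{proposition}

\begin{proof}
We may assume that all $X_n$ are nonzero, since otherwise $X_n=0$ for large $n$.
Let $C=\|\varphi\|\,\|\varphi^{-1}\|$.
For $t\in\ol\bD$ put
\[
\theta_t=\varphi^{-1}\gamma_t\varphi,\qquad \chi_t=\Phi_0\theta_t\colon\cA_X\to A .
\]
These homomorphisms have norm at most $C$.
For $t\in\bT$ we have $\theta_t^{-1}=\theta_{\bar t}$, and $\theta_t$ tends pointwise to the identity as $t\to1$.

We claim that there is an arc $I\subseteq\bT$ around $1$ such that, for $t\in I$ and all the rows $(\xi_i)$ needed in Lemma \ref{lem:factor}, the family $(\chi_t(\xi_i))$ has row norm at most $\frac12$.

If $X_1$ is finitely generated, only one fixed frame is needed, and $\chi_t(\xi_i)\to\Phi_0(\xi_i)=0$ as $t\to1$.

If $A$ is simple, Lemma \ref{lem:uniform} gives an arc $I$ on which $\chi_t|_{\cA_X^{\ge1}}$ has norm at most $1/(2C^2)$.
Let $t\in I$ and let $(\xi_i)$ be any contractive row.
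The row norm of $(\chi_t(\xi_i))$ equals $\|\sum_i\chi_t(\xi_i)a_i\|$ for some family $(a_i)$ in $A$ of column norm at most $1$.
Since $a_i=\chi_t\theta_t^{-1}(a_i)$, it equals
\[
\Big\|\chi_t\Big(\sum_i\xi_i\,\theta_t^{-1}(a_i)\Big)\Big\| .
\]
The argument of $\chi_t$ lies in $\cA_X^{\ge1}$ and has norm at most $C^2$, by Lemma \ref{lem:basic}(b).
This proves the claim.

Let $x\in X_n$ with $\|x\|\le1$, and approximate $x$ by images under $q$ of sums \eqref{eq:factor}.
For $t\in I$ the family $(\chi_tq(\xi_w))$ has row norm at most $2^{-n}$, and $(\chi_t(c_w))$ has column norm at most $C^2$.
Thus $\|\chi_t(x)\|\le C^22^{-n}$ on $I$, while $\|\chi_t(x)\|\le C\le C^2$ on all of $\bT$.
The function $t\mapsto\chi_t(x)$ is holomorphic on $\bD$ and continuous on $\ol\bD$, so the logarithm of its norm is subharmonic.
If $\ell>0$ is the normalized length of $I$, we obtain
\[
\|\chi_0(x)\|\le C^22^{-\ell n}.
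\]
Finally, $\chi_0(x)=\psi'(\Phi_0\varphi(x))$, and $\psi'$ is bounded below.
\end{proof}

\subsection{Recovering the coefficient algebra}

\begin{theorem}\label{thm:coeff}
Suppose that $X_1$ is finitely generated or that $A$ is simple, and let $\varphi\colon\cA_X\to\cA_Y$ be a bounded isomorphism.
Then $\psi=\Phi_0\varphi|_A$ is an isomorphism of $A$ onto $B$.
In particular, $A$ and $B$ are $*$-isomorphic.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:decay}, the series
\[
\Phi_0\varphi\gamma_t=\sum_{n\ge0}t^n\,\Phi_0\varphi\,\Phi_n
\]
converges in operator norm, uniformly for $|t|\le1$.
Hence $t\mapsto\Phi_0\varphi\gamma_t\varphi^{-1}|_B$, $0\le t\le1$, is a norm continuous path of endomorphisms of $B$.
It equals the identity at $t=1$ and $\psi\psi'$ at $t=0$.
By Lemma \ref{lem:basic}(c), $\psi\psi'$ is bijective, so $\psi$ is onto.
It is injective by Lemma \ref{lem:inj}.
The last assertion follows from Proposition \ref{prop:polar}.
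\end{proof}

\section{Classification}\label{sec:class}

\subsection{Classification by correspondences}

We recover $E$ as a cotangent space at an ideal that may differ from the kernel of the vacuum.
Comparing such cotangent spaces is a familiar idea for graded rings; see \cite{BZ17}.
For an ideal $\fm$, let $\fm^{(2)}$ denote the closed span of the products of two elements of $\fm$.

\begin{lemma}\label{lem:cotangent}
Let $E$ be finitely generated.
Let $\chi\colon\cT^+(E)\to A$ be a bounded homomorphism that is the identity on $A$, and suppose that $\chi_n=\chi|_{E^{\otimes n}}$ satisfies $\|\chi_n\|\le Kr^n$ with $r<1$.
Put $\fm=\ker\chi$.
Then the bimodule map $\iota(\xi)=\xi-\chi(\xi)$ induces a bijection $E\to\fm/\fm^{(2)}$.
\end{lemma}

\begin{proof}
The $\chi_n$ are adjointable bimodule maps.
For $n\ge1$ the map
\[
\partial_n=\sum_{k=0}^{n-1}\chi_k\otimes1_E\otimes\chi_{n-1-k}\colon E^{\otimes n}\to E
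\]
therefore has norm at most $nK^2r^{n-1}$.
So $\partial=\sum_{n\ge1}\partial_n\Phi_n$ is a bounded map from $\cT^+(E)$ to $E$.
Checking on elementary tensors gives
\[
\partial(xy)=\chi(x)\partial(y)+\partial(x)\chi(y).
\]
Hence $\partial$ vanishes on $\fm^{(2)}$.
It also vanishes on $A$, and $\partial\iota$ is the identity of $E$.
This proves injectivity.

The subspace $A+\iota(E)+\fm^{(2)}$ is a subalgebra containing $A$ and $E$, so it is dense.
On it we have $x-\chi(x)-\iota\partial(x)\in\fm^{(2)}$.
By continuity this holds for all $x$, which proves surjectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
A unitary equivalence induces a unitary between the Fock modules, so (3) implies (2).
Clearly (2) implies (1).

Let $\varphi\colon\cT^+(E)\to\cT^+(F)$ be an algebra isomorphism.
It is a homeomorphism by Theorem \ref{thm:cont}, and $\psi\colon A\to B$ is an isomorphism by Theorem \ref{thm:coeff}.
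By Proposition \ref{prop:decay}, Lemma \ref{lem:cotangent} applies to $\chi=\psi^{-1}\Phi_0\varphi$.
The map $\varphi$ carries $\fm=\ker\chi$ onto $\cT^+(F)^{\ge1}$, and hence $\fm^{(2)}$ onto $\cT^+(F)^{\ge2}$.
Moreover, $\Phi_1$ identifies the quotient of the last two ideals with $F$.
It follows that
\[
V\colon E\to F,\qquad V(\xi)=\Phi_1\varphi(\iota(\xi)),
\]
is a linear bijection.
Since $\varphi(\iota(\xi))$ has no term of degree zero,
\[
V(a\xi a')=\Phi_1\big(\varphi(a)\,\varphi(\iota(\xi))\,\varphi(a')\big)=\psi(a)V(\xi)\psi(a').
\]
Proposition \ref{prop:unitary} now gives (3).
\end{proof}

For unital coefficient algebras, Morita equivalence of $E$ and $F$ in the sense of \cite{MS00} means that $F$ is unitarily equivalent to the correspondence $pM_n(E)p$ over $pM_n(A)p$, for some $n$ and some full projection $p\in M_n(A)$.

\begin{corollary}\label{cor:morita}
Finitely generated correspondences $E$ and $F$ over unital C*-algebras are Morita equivalent if and only if $\cT^+(E)$ and $\cT^+(F)$ are Morita equivalent as complex algebras.
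\end{corollary}

\begin{proof}
For a full projection $p\in M_n(A)$ we have
\begin{equation}\label{eq:corner}
pM_n(\cT^+(E))p\cong\cT^+(pM_n(E)p).
\end{equation}
To see this we may take $n=1$, because $M_n(\cT^+(E))=\cT^+(M_n(E))$.
Let $\cF$ be the Fock module of $E$.
Fullness gives $(pEp)^{\otimes k}=pE^{\otimes k}p$, so the Fock module of $pEp$ is $p\cF p$.
Fullness also makes the restriction map $\cL(p\cF)\to\cL(p\cF p)$ injective, hence isometric.
It implements \eqref{eq:corner}, and the forward implication follows.

Conversely, suppose that $\cT^+(F)\cong eM_n(\cT^+(E))e$ for a full idempotent $e$.
Applying $\gamma_t$ entrywise, for $0\le t\le1$, gives a norm continuous path of idempotents from $\Phi_0(e)$ to $e$.
So $e$ is similar to the full idempotent $\Phi_0(e)\in M_n(A)$, which in turn is similar to a full projection $p$.
Now apply \eqref{eq:corner} and Theorem \ref{thm:A}.
\end{proof}

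\subsection{The disc trick}

For a general subproduct system we need uniform bounds in all degrees, and so we need an isomorphism that preserves the kernel of the vacuum.
We obtain one from the disc trick of \cite{DRS11}, in the following form.
A nonempty subset of the open unit ball of a Hilbert space is \emph{homogeneous} if, along with a vector, it contains all multiples of that vector that lie in the ball.
A map from such a set into a Hilbert space is \emph{holomorphic} if it is holomorphic on each of these discs.

\begin{lemma}[{\cite[Lemma 4.6]{HS}}]\label{lem:disc}
Let $G$ be a bijection between two homogeneous sets such that $G$ and $G^{-1}$ are holomorphic.
Then $G\big(\lambda\,G^{-1}(\mu\,G(0))\big)=0$ for some $\lambda,\mu\in\bT$.
\end{lemma}

To apply it we need a Hilbert space.
Let $\Hom(E,A)$ be the Banach space of bounded bimodule maps $b\colon E\to A$, which are not assumed to be adjointable.

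\begin{lemma}\label{lem:hilbert}
If $A$ is simple, then $\Hom(E,A)$ is a Hilbert space.
For $b\in\Hom(E,A)$, the formula $b^{\otimes n}(\xi_1\otimes\cdots\otimes\xi_n)=b(\xi_1)\cdots b(\xi_n)$ defines a bimodule map $E^{\otimes n}\to A$ of norm $\|b\|^n$.
\end{lemma}

\begin{proof}
Represent $A$ irreducibly, and hence faithfully, on a Hilbert space $H$.
By Kadison transitivity, every finite sum of elementary tensors in $E\otimes_AH$ is an elementary tensor.
Also $b(\xi)^*b(\xi)\le\|b\|^2\langle\xi,\xi\rangle$ by \cite[Theorem 2.8]{Pas73}.
Hence $\tilde b(\xi\otimes h)=b(\xi)h$ defines an operator $E\otimes_AH\to H$ with $\|\tilde b\|=\|b\|$, which intertwines the left actions of $A$.
For $b,c\in\Hom(E,A)$ the operator $\tilde b\,\tilde c^*$ commutes with $A$, so it is a scalar.
These scalars define an inner product that induces the norm.

In particular $\tilde b$ is $\|b\|$ times a coisometry when $b\neq0$.
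The operator associated with $b^{\otimes n}$ is $\tilde b(1_E\otimes\tilde b)\cdots(1_{E^{\otimes(n-1)}}\otimes\tilde b)$, which is then $\|b\|^n$ times a coisometry.
\end{proof}

For simple $A$, define the homogeneous set
\[
\cV_X=\big\{b\in\Hom(E,A):\ \|b\|<1,\ \ b^{\otimes n}=b^{\otimes n}p_n\text{ for all }n\ge1\big\}.
\]
For $b\in\cV_X$, the norm convergent series $\chi_b=\Phi_0+\sum_{n\ge1}b^{\otimes n}\Phi_n$ defines a homomorphism $\cA_X\to A$ that is the identity on $A$.
Its kernel determines $b$, because $\xi-a\in\ker\chi_b$ exactly when $a=b(\xi)$.

\begin{proposition}\label{prop:adjoint}
Let $A$ and $B$ be simple, and let $\varphi\colon\cA_X\to\cA_Y$ be a bounded isomorphism.
There is a holomorphic map $\varphi^*\colon\cV_Y\to\cV_X$ such that
\begin{equation}\label{eq:ker}
\ker\chi_{\varphi^*(b)}=\varphi^{-1}(\ker\chi_b),\qquad b\in\cV_Y .
\end{equation}
\end{proposition}

\begin{proof}
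For $b\in\cV_Y$ put $\psi_b=\chi_b\varphi|_A$.
The path $t\mapsto\psi_{tb}$ is norm continuous and starts at $\psi$.
So $\psi_b$ is an isomorphism, by Theorem \ref{thm:coeff} and Lemma \ref{lem:basic}(c).
Then $\chi=\psi_b^{-1}\chi_b\varphi$ is a bounded homomorphism $\cA_X\to A$ that is the identity on $A$.
Define $\varphi^*(b)=\chi|_E$.

Multiplicativity gives $\varphi^*(b)^{\otimes n}=\chi p_n$.
Thus $\varphi^*(b)$ satisfies the relations defining $\cV_X$.
By Lemma \ref{lem:hilbert}, $\|\varphi^*(b)\|^n\le\|\chi\|$ for all $n$, so $\|\varphi^*(b)\|\le1$.
For $b=0$ the same identity and Proposition \ref{prop:decay} give $\|\varphi^*(0)\|\le r<1$.

For $b\neq0$, the maps $\chi_{tb}$ and $\psi_{tb}^{-1}$ depend holomorphically on $t$ in the disc $|t|<1/\|b\|$, and hence so does $\varphi^*(tb)$.
By the maximum principle, $\|\varphi^*(b)\|<1$.
Therefore $\varphi^*(b)\in\cV_X$ and $\chi=\chi_{\varphi^*(b)}$, which gives \eqref{eq:ker}.
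\end{proof}

\subsection{Classification by subproduct systems}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The implication (2)$\Rightarrow$(1) is trivial, and the last assertion follows from Theorem \ref{thm:cont}.

(3)$\Rightarrow$(2).
Identify $B$ with $A$ through $V_0$, and let $C=\sup_n\|V_n^{\pm1}\|$.
The $V_n$ are module maps, so
\[
C^{-2}\langle x,x\rangle\le\langle V_nx,V_nx\rangle\le C^2\langle x,x\rangle,\qquad x\in X_n,
\]
by \cite[Theorem 2.8]{Pas73}.
Hence $W=\bigoplus_nV_n$ is an invertible module map $\cF_X\to\cF_Y$.
It and its inverse have norm at most $C$, as do their finite direct multiples.
Since $WS(x)W^{-1}=S(V_nx)$ for $x\in X_n$, conjugation by $W$ is the required isomorphism.

(1)$\Rightarrow$(3).
Let $\varphi\colon\cA_X\to\cA_Y$ be a bounded isomorphism.
By Theorem \ref{thm:coeff}, $B$ is simple too.
It follows from \eqref{eq:ker} that the assignment $\varphi\mapsto\varphi^*$ reverses composition, so that $\varphi^*$ is a bijection with holomorphic inverse $(\varphi^{-1})^*$.
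Also $\gamma_\lambda^*(b)=\lambda b$ for $\lambda\in\bT$.
Lemma \ref{lem:disc}, applied to $G=\varphi^*$, yields $\lambda,\mu\in\bT$ such that
\[
(\varphi\,\gamma_\mu\,\varphi^{-1}\gamma_\lambda\,\varphi)^*(0)=0 .
\]
Replacing $\varphi$ by this isomorphism, we may assume that $\varphi(\cA_X^{\ge1})=\cA_Y^{\ge1}$.

Write $\psi=\psi_ue^\delta$ as in Proposition \ref{prop:polar}.
Derivations of simple unital C*-algebras are inner \cite{Sak68}, so $e^\delta=\Ad g$ for an invertible $g\in A$.
Replacing $\varphi$ by $\varphi\circ\Ad(g^{-1})$, we may assume in addition that $\psi$ is a $*$-isomorphism.

It remains to discard terms of higher order, as in \cite[Section 6]{DM14}.
Taking closed spans of products gives $\varphi(\cA_X^{\ge n})=\cA_Y^{\ge n}$ for all $n$.
Hence $V_n=\Phi_n\varphi|_{X_n}$ is a bijection onto $Y_n$ with inverse $\Phi_n\varphi^{-1}|_{Y_n}$, and $V_{m+n}(xy)=V_m(x)V_n(y)$.
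Since $\|V_n^{\pm1}\|\le\|\varphi^{\pm1}\|$ and $V_0=\psi$, the sequence $(V_n)$ is a similarity.
\end{proof}

\subsection{The role of the hypotheses}

Finite generation cannot be omitted from the statements about algebraic isomorphisms.

\begin{example}
For a Hilbert space $H$, let $A=\bC$, $X_1=H$ and $X_n=0$ for $n\ge2$.
Then $\cA_X=\bC\oplus H$, with zero product on $H$.
The spaces $\ell^2(\mathbb N)$ and $\ell^2(\mathbb R)$ have the same Hamel dimension.
They therefore give isomorphic algebras, although the subproduct systems are not similar.
For correspondences, let $\bC^2$ act on $H$ through its first coordinate on the left and its second coordinate on the right.
Then $\cT^+(H)=\left(\begin{smallmatrix}\bC&H\\0&\bC\end{smallmatrix}\right)$, and the same two spaces give a counterexample.
\end{example}

Nor does Theorem \ref{thm:A} extend to all correspondences when the isomorphism is assumed bounded.
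Dor-On \cite{Dor18} showed that the bounded and isometric classifications differ for weighted partial systems.
Similarity is thus the natural invariant in general.

We have not proved Theorem \ref{thm:B} for non-simple coefficients.
If $X_1$ is finitely generated, Theorems \ref{thm:cont} and \ref{thm:coeff} recover $A$ from the algebra $\cA_X$, but in that generality we recover $X$ only when $X$ and $Y$ both come from correspondences.
If $A$ is not simple and $X_1$ is not finitely generated, we do not know whether the Banach algebra $\cA_X$ determines $A$.

\end{document}
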